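# Sharp bounds for the indicated domination game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brešar, Bujtás, Iršič, Rall and Tuza determined the indicated domination number $\gamma_{\rm i}$ of powers of paths up to a factor of about two. We determine the leading constant and the second-order term. We also find asymptotically the largest value of $\gamma_{\rm i}$ for given order and upper domination number. For regular graphs of positive degree we prove the sharp bound $3n/5$, improving the recent bound $2n/3$. We further obtain $13n/22$ for cubic graphs, $14\alpha/11$ for bipartite graphs, and the exact value for grids of every dimension.

## 1. Introduction

In each round of the *indicated domination game* on a finite simple graph $G$, Dominator indicates an undominated vertex $u$, and Staller selects a vertex of $N[u]$. The game ends when the selected vertices dominate $G$. Dominator minimizes the number of rounds and Staller maximizes it. The value of the game is $\gamma_{\rm i}(G)$.

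We write $n$, $\alpha$, $\nu$ and $\Gamma$ for the order, independence number, matching number and largest size of a minimal dominating set. Throughout, $\log$ means $\log_2$.

### Previous results

Brešar et al. [1] introduced the game and proved $\alpha\le\Gamma\le\gamma_{\rm i}$. They showed that $\gamma_{\rm i}=\alpha$ for trees, split graphs and two-dimensional grids. For the $k$th power of a path, with $n\ge k\ge2$, their Theorem 6.1 states that

$$
(\lceil\log(k+1)\rceil+1)\Big\lfloor\frac n{4k}\Big\rfloor\le\gamma_{\rm i}(P_n^k)\le(\lceil\log(k+1)\rceil+2)\Big(\frac n{2k+2}+1\Big). \tag{1}
$$

Since $\Gamma(P_n^k)=\lceil n/(k+1)\rceil$, this gives graphs with $\gamma_{\rm i}\ge(\frac14-o(1))\,\Gamma\log(n/\Gamma)$.

Yu, Romaniello, Liu and Hao [2] showed that the Heawood graph, which is cubic and bipartite, has $\gamma_{\rm i}=8$ and $\alpha=7$. They proved $\gamma_{\rm i}\le 2n/3$ for regular graphs of degree at least two. For cubic graphs they proved $\gamma_{\rm i}\le20n/33$, and also $\gamma_{\rm i}\le(109n+2)/180$ in the connected case. To my knowledge these are the best previous results on the questions below.

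### New results

For $k\ge1$ and $x\ge 0$, define

$$
F_k(x)=\max\Big(\{0\}\cup\big\{a\log(x/a-2k): a\in\mathbb Z,\ a\ge1,\ 2ka<x\big\}\Big).
$$

**Theorem 1.** For all $n,k\ge1$,

$$
F_k(n-1)\le\gamma_{\rm i}(P_n^k)\le F_k(n-1)+\frac n{k+1}+2 .
$$

Consequently, for $k\ge2$, with absolute implied constants,

$$
\gamma_{\rm i}(P_n^k)=\frac n{2k}\big(\log k-\log\log k+O(1)\big)+O(\log k).
$$

For large $k$ and $n/k$, this asymptotically doubles the lower bound in (1) and improves the upper bound in its second-order term.

Next we determine how far $\gamma_{\rm i}$ can exceed $\Gamma$. Let $M(n,r)$ be the maximum of $\gamma_{\rm i}(G)$ over graphs with at most $n$ vertices and $\Gamma(G)\le r$. Put $\beta_r=\ln\frac r{r-1}$, so that $r-1\le1/\beta_r\le r$.

**Theorem 2.** For $n\ge r\ge2$ we have $M(n,r)\le r+\lceil\ln(n/r)/\beta_r\rceil$. Moreover, uniformly in $r\ge 2$,

$$
M(n,r)=(1+o(1))\frac{\ln(n/r)}{\beta_r}\qquad\text{as } n/r\to\infty .
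$$

**Theorem 3.** Every regular graph of positive degree satisfies $\gamma_{\rm i}\le3n/5$, with equality if and only if every component is $C_5$. If the degree is $d\ge3$, then

$$
\gamma_{\rm i}\le\frac n5\Big(3-\frac{d-2}{d^3-d^2+d+1}\Big).
$$

In particular, every cubic graph satisfies $\gamma_{\rm i}\le13n/22$.

**Theorem 4.** Every graph satisfies $\gamma_{\rm i}\le n-\frac8{11}\nu$. In particular, every bipartite graph satisfies $\gamma_{\rm i}\le\frac{14}{11}\alpha$.

**Theorem 5.** We have $\gamma_{\rm i}(G)=\alpha(G)=\lceil n/2\rceil$ in each of the following cases:

1. $G$ is a Cartesian product of trees, each having a matching that misses at most one vertex. This includes grids of every dimension.
2. $G=H\,\square\,T$, where $H$ is bipartite and $T$ is a tree with a perfect matching.

During a game, a vertex is *white* if it is undominated, and *blue* if it is dominated but not selected. The *gain* of a round is the number of white vertices it dominates.

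## 2. Powers of paths

Write $F=F_k$, and number the vertices of $P_n^k$ as $1,\dots,n$.

**Lemma 6.** Let $x$ be an integer, and let $J\subseteq\{1,\dots,x-1\}$ consist of $2k+1$ consecutive integers. Then some $c\in J$ satisfies $F(c)+F(x-c)\ge F(x)-1$.

*Proof.* We may assume $F(x)>0$. Write $F(x)=a\log z$, where $x=a(2k+z)$ and $z>1$. For $i\in\mathbb Z$, let $I_i$ be the closed interval of length $z$ centred at $i(2k+z)$.

Consecutive intervals $I_i$ are separated by open intervals of length $2k$. Hence the closed interval $[\min J,\max J]$, of length $2k$, meets some $I_i$. Either one of its endpoints lies in $I_i$, or it contains $I_i$. Since $z>1$, in both cases there is an integer $c\in J\cap I_i$. Write

$$
c=i(2k+z)+\theta z,\qquad|\theta|\le\tfrac12 .
$$

As $0<c<x$, we have $0\le i\le a$. If $i\ge1$, Bernoulli's inequality gives

$$
F(c)\ge i\log\big(z(1+\theta/i)\big)\ge i\log z+\log(1+\theta).
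$$

Therefore $F(c)\ge i\log z+\min\{0,\log(1+\theta)\}$. This also holds for $i=0$, since $F\ge0$. In the same way,

$$
F(x-c)\ge(a-i)\log z+\min\{0,\log(1-\theta)\}.
$$

The sum is at least $a\log z+\log(1-|\theta|)\ge F(x)-1$. ∎

### Proof of Theorem 1

**Lower bound.** Call $1$, $n$ and all selected vertices *posts*. Two consecutive posts $p<q$ bound a *gap* of length $q-p$. Let $\Phi$ be the sum of $F(q-p)$ over all gaps. Initially $\Phi=F(n-1)$.

If Dominator indicates a vertex within $k$ of $1$ or $n$, Staller selects that endpoint, and $\Phi$ is unchanged. Otherwise the indicated vertex $u$ satisfies $p+k<u<q-k$ for some gap. Her possible replies are then $2k+1$ consecutive integers strictly between $p$ and $q$. By Lemma 6, she can choose one that decreases $\Phi$ by at most $1$.

At the end every gap has length at most $2k+1$, since otherwise $p+k+1$ would be white. As $F(x)=0$ for $x\le2k+1$, the final value of $\Phi$ is $0$. Thus there are at least $F(n-1)$ rounds.

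**Upper bound.** As in [1], Dominator cuts the path into pieces and then uses binary search. Here gaps are taken between consecutive selected vertices.

He first indicates $1$, and Staller selects some $p$. If the game is not over, he indicates $n$, and she selects some $q>p$. All white vertices now lie between $p$ and $q$.

While the rightmost gap $(p',q)$ has length at least $3k+2$, he indicates the white vertex $p'+2k+1$. The reply cuts off a gap of length between $k+1$ and $3k+1$. Suppose this takes $m-1$ rounds. There are then $m$ gaps, each of length at most $3k+1$, and all but possibly the last have length at least $k+1$.

Let $a$ of these gaps have length at least $2k+2$. Adding lengths gives

$$
(m-1+a)(k+1)\le n-1 .
$$

Only these $a$ gaps contain white vertices. If their lengths are $x_1,\dots,x_a$, the $i$th contains $y_i=x_i-2k-1\le k$ consecutive white vertices.

When Dominator indicates a middle vertex of a run of $y\le k$ white vertices, the reply cannot leave white vertices of the run on both sides. At most $\lfloor y/2\rfloor$ consecutive ones remain. So the $i$th gap takes at most $1+\log y_i$ rounds. If $a\ge1$, concavity gives

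$$
\sum_{i=1}^a\log y_i\le a\log\Big(\frac{n-1}a-2k\Big)\le F(n-1).
$$

The game therefore lasts at most $2+(m-1)+a+F(n-1)\le F(n-1)+n/(k+1)+2$ rounds.

**Asymptotics.** Put $K=2k$, $\lambda=\log K$ and $A=\lambda-\log\lambda$, so that $0<A\le\lambda$. Taking $z=K/\lambda$ and $a=\lfloor x/(K+z)\rfloor$ gives

$$
F(x)\ge aA\ge\frac{Ax}{K(1+1/\lambda)}-A\ge\frac{(A-1)x}K-A .
$$

For the other direction, use $\log t\le1+t/2$, valid for all $t>0$. With $t=\lambda$ it gives $A+1\ge\lambda/2$. Writing an arbitrary $z>0$ as $tK/\lambda$, we get

$$
\log z=A+\log t\le A+1+\frac t2\le(A+1)\frac{K+z}K .
$$

Hence $F(x)\le(A+1)x/K$. Altogether,

$$
\frac{(A-1)(n-1)}{2k}-A\le\gamma_{\rm i}(P_n^k)\le\frac{(A+3)n}{2k}+2 .
$$

Finally, $A=\log k-\log\log k+O(1)$ for $k\ge2$. ∎

## 3. Proof of Theorem 2

### The upper bound

This argument parallels the bounds for learning with equivalence queries in [3].

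Suppose $\Gamma(G)\le r$. Let $U\neq\emptyset$ be the current set of white vertices, and put

$$
X=\{v:|N[v]\cap U|<|U|/r\}.
$$

If $X$ dominated $G$, it would contain a minimal dominating set. That set would have at most $r$ vertices, and so would dominate fewer than $|U|$ vertices of $U$, a contradiction.

Hence some vertex $u$ has $N[u]\cap X=\emptyset$. All selected vertices lie in $X$, so $u$ is white. Indicating $u$ leaves at most $(1-1/r)|U|$ white vertices. After at most $\lceil\ln(n/r)/\beta_r\rceil$ such rounds at most $r$ white vertices remain, and $r$ more rounds suffice.

### A recursive set system

Fix $m\ge r$. Let $\Pi$ be the set of all maps $[m]\to[r]$, and let $\Omega$ be the set of all maps $\Pi\to[r]$. Regard $[m]$ as a subset of $\Omega$ by identifying $x$ with the map $\pi\mapsto\pi(x)$.

We define families $\mathcal S_d$ of subsets of ground sets $E_d$. Let $E_0$ be a single point and $\mathcal S_0=\{E_0\}$. For $d\ge1$, let $E_d$ be a disjoint union of blocks $B_\omega$, one for each $\omega\in\Omega$. The block $B_\omega$ is a copy of $E_{d-1}$ if $\omega\in[m]$, and a single point otherwise. The family $\mathcal S_d$ has two kinds of members:

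- *Top sets* $T_{\pi,c}=\bigcup\{B_\omega:\omega(\pi)=c\}$, for $\pi\in\Pi$ and $c\in[r]$.
- Sets *lifted from* $x\in[m]$, namely $S\cup(E_d\setminus B_x)$, where $S$ belongs to the copy of $\mathcal S_{d-1}$ on $B_x$.

The top sets form a partition system of the kind used for set cover [5]. The recursion expands only $m$ of the blocks, so

$$
|E_d|\le m|E_{d-1}|+|\Omega|,\qquad|\mathcal S_d|\le m|\mathcal S_{d-1}|+r|\Pi| .
$$

Thus $|E_d|+|\mathcal S_d|+1\le Cm^d$, where $C$ depends only on $r$ and $m$.

**Lemma 7.** Every cover of $E_d$ by members of $\mathcal S_d$ has a subcover of size at most $r$.

*Proof.* We use induction on $d$, the case $d=0$ being trivial. Let $\mathcal C$ be a cover.

Suppose $\mathcal C$ consists of top sets. If for every $\pi$ it omitted some $T_{\pi,\omega(\pi)}$, then the block $B_\omega$ would be uncovered. So $\mathcal C$ contains $T_{\pi,1},\dots,T_{\pi,r}$ for some $\pi$, and these cover $E_d$.

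Now suppose $\mathcal C$ contains a set lifted from $x$. If some member of $\mathcal C$ contains $B_x$, these two sets cover $E_d$. Otherwise every member that meets $B_x$ is lifted from $x$. By induction at most $r$ of them cover $B_x$, and each also contains $E_d\setminus B_x$. ∎

In the *covering game*, Dominator names an uncovered point of $E_d$, and Staller chooses a member of $\mathcal S_d$ containing it. Put $t=\lfloor\ln(m/r)/\beta_r\rfloor$.

**Lemma 8.** Staller can ensure that a point is still uncovered after $dt$ rounds.

*Proof.* Again we use induction, with $d=0$ trivial. Let $L$ be the set of $x\in[m]$ for which $B_x$ is entirely uncovered.

In each of the first $t$ rounds, if Dominator names a point of $B_\omega$, Staller takes a map $\pi$ that splits $L$ as evenly as possible and chooses $T_{\pi,\omega(\pi)}$. The new set $L'$ has size at least $|L|-\lceil|L|/r\rceil$, so

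$$
|L'|+r-1\ge(1-1/r)(|L|+r-1).
$$

Throughout these rounds $|L|+r-1\ge m(1-1/r)^t\ge r$. Hence some block $B_x$, with $x\in[m]$, is entirely uncovered after them.

Staller now follows her strategy for $E_{d-1}$ on $B_x$, using sets lifted from $x$. If Dominator names a point outside $B_x$, she answers as if he had named an uncovered point of $B_x$. This is legal, because her set contains $E_d\setminus B_x$. She keeps a point uncovered for $(d-1)t$ further rounds. ∎

### The lower bound

Let $G_d$ consist of two cliques, $E_d$ and $\mathcal S_d\cup\{z\}$, where $z$ is a new vertex. Join each set to the points it contains.

A minimal dominating set must meet the second clique in order to dominate $z$. If it also meets $E_d$, it has size two. Otherwise its members cover $E_d$, and any subcover dominates $G_d$. Lemma 7 therefore gives $\Gamma(G_d)\le r$.

Staller follows Lemma 8, always selecting from $\mathcal S_d$. Dominator can indicate a vertex of the second clique only in the first round, and she then answers as if he had named an arbitrary point. Thus $\gamma_{\rm i}(G_d)>dt$.

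Since $G_d$ has at most $Cm^d$ vertices,

$$
\liminf_{n\to\infty}\frac{M(n,r)}{\ln n}\ge\frac t{\ln m}.
$$

The right side tends to $1/\beta_r$ as $m\to\infty$. This proves the asymptotic formula for each fixed $r$.

It remains to prove uniformity. The upper bound is uniform because $1/\beta_r\ge r-1$. For the lower bound, fix $0<\varepsilon<1$ and an integer $s\ge1/\varepsilon$. The finitely many $r\le s/\varepsilon$ are already handled.

Let $r>s/\varepsilon$. Once $n/r$ is large in terms of $\varepsilon$ and $s$, there is a graph with at most $n/r$ vertices, $\Gamma\le s$, and

$$
\gamma_{\rm i}\ge(1-\varepsilon)\ln(n/r)/\beta_s\ge(1-\varepsilon)^2s\ln(n/r).
$$

Take $\lfloor r/s\rfloor\ge(1-\varepsilon)r/s$ disjoint copies. The union has at most $n$ vertices and $\Gamma\le r$. By playing optimally in each copy, Staller forces at least

$$
(1-\varepsilon)^3r\ln(n/r)\ge(1-\varepsilon)^3\ln(n/r)/\beta_r
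$$

rounds. ∎

## 4. Regular graphs and matchings

As in [2], Dominator forces large gains first. The new ingredient is a charging argument that compares the final position with the position at which he could no longer force gain three. The use of vertex weights is inspired by Bujtás's method for the ordinary domination game [4].

### 4.1 The common framework

Every neighbour of a white vertex is white or blue. A blue vertex is *private* to $u$ if $u$ is its only white neighbour. It remains so while $u$ is white.

A white vertex is *settled* if it has no white neighbour or has a private blue neighbour. Indicating an unsettled white vertex forces gain at least two.

Dominator plays in three stages.

**Stage 1.** As long as possible, he indicates a vertex for which every reply has gain at least three.

Let $H$ be the graph induced by the white vertices at the end of this stage. Call the vertices that are blue at that time *old*. Every neighbour of a vertex of $H$ is old or lies in $H$.

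Each $u\in V(H)$ admits a reply of gain at most two at that time. So it has at least one of three types:

- **(A)** $u$ has an old neighbour with at most two neighbours in $H$.
- **(B)** $\deg_H u\le1$.
- **(C)** $u$ has a neighbour $v\in V(H)$ with $\deg_Hv=1$.

**Stage 2.** He indicates unsettled white vertices, in an order specified later, until none remain. The vertices still white are the *survivors*. They are all settled.

**Stage 3.** He finishes the game, using at most one round per survivor.

We will use the following fact.

> $(*)$ Suppose a survivor $u$ has type (C) through $v$, and $v$ is not a survivor. Then $v$ was first dominated by the selection of an old vertex, and $v$ is private to $u$ at the end of Stage 2.

Indeed, neither $u$ nor $v$ has been selected, and all other neighbours of $v$ are old.

**Charges.** Fix $w\in(\frac12,1)$ and give every vertex charge $w$. In each round of Stages 1 and 2, pool the charges of the selected vertex and the newly dominated vertices. Pay $1$ for the round, and divide the rest equally among the new blue vertices.

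**Lemma 9.** Blue vertices have at least the following charges.

| Blue vertex | General $w$ | $w=\frac35$, in units of $\frac15$ | $w=\frac7{11}$, in units of $\frac1{11}$ |
|---|---|---|---|
| Old, or made blue in a round of gain at least 3 that selects a white or old vertex | $(3w-1)/2$ | $2$ | $5$ |
| Made blue by selecting an old vertex | $(7w-3)/4$ | $3/2$ | $4$ |
| Arbitrary | $2w-1$ | $1$ | $3$ |

*Proof.* In a round of gain $j$, each new blue vertex receives

$$
w-\frac{1-w}{j-1}\qquad\text{or}\qquad w-\frac{1-q}j,
$$

according as the selected vertex is white, or blue with charge $q$.

If $j\ge3$ and $q\ge(3w-1)/2$, both expressions are at least $(3w-1)/2$. This gives the first row by induction. If $j\ge2$ and $q\ge(3w-1)/2$, the second expression is at least $(7w-3)/4$. If $j\ge2$ and $q\ge2w-1$, both are at least $2w-1$, which gives the last row by induction. ∎

Each survivor still holds charge $w$. To pay for Stage 3, it suffices to give each survivor a further $1-w$ at the end of Stage 2. The number of rounds is then at most the total charge supplied.

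### 4.2 Proof of Theorem 3

**Degree $d\ge3$.** Take $w=3/5$ and measure charge in units of $1/5$. Each survivor needs two units.

Dominator begins Stage 1 with the opening used in [2]. As long as possible, he indicates a vertex at distance at least four from all selected vertices. Every reply is white and has gain $d+1$.

Such a round leaves $3(d+1)-5=2d+(d-2)$ units in the pool. Give two units to each new blue vertex and discard the other $d-2$. Lemma 9 remains valid.

If the opening lasts $s$ rounds, the balls of radius three around the $s$ selected vertices cover $G$. Therefore

$$
s\ge\frac n{d^3-d^2+d+1}. \tag{2}
$$

Dominator completes Stage 1 and plays Stage 2 in two parts.

- **Stage 2a.** As long as possible, he indicates an unsettled white vertex all of whose blue neighbours have at least three white neighbours.
- **Stage 2b.** He then indicates unsettled white vertices in any order.

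At the end of Stage 2, each blue vertex divides its charge equally among its surviving neighbours, if it has any. It has at most $d-1$ of them, since it has a selected neighbour. Consider a survivor $u$.

*Type (A).* The old neighbour $c$ specified in (A) gives $u$ at least one unit. If $c$ is private to $u$, it gives at least two. If another blue vertex is private to $u$, that vertex supplies the second unit. Otherwise $u$ has no white neighbour, because it is settled. Its other $d-1$ neighbours then each give it at least $1/(d-1)$.

*Type (B).* The vertex $u$ has at least $d-1$ old neighbours, and each gives it at least $2/(d-1)$.

*Type (C), but neither (A) nor (B).* Let $v$ be as in (C). There are three cases.

1. *The vertex $v$ was dominated in Stage 2a.* By $(*)$, the selected vertex was old. By the rule of Stage 2a, the gain was at least three. Thus $v$ holds at least two units, and gives them all to $u$.

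2. *The vertex $v$ was dominated in Stage 2b.* By $(*)$, it gives $u$ at least $3/2$ units. At the end of Stage 2a, both $u$ and $v$ were white and $u$ was not eligible for that stage. Whether settled or not, $u$ therefore had a blue neighbour with at most two white neighbours. This neighbour differs from $v$ and gives $u$ at least $1/2$.

3. *The vertex $v$ is a survivor.* Then both $u$ and $v$ have private blue neighbours, so $u$ receives at least one unit. The $d-1$ blue neighbours of $v$ are old, and one is private. Hence $v$ receives at least $2+2(d-2)/(d-1)\ge3$ units. Transfer one unit from $v$ to $u$. Since $\deg_Hv=1$, the vertex $v$ makes no other transfer.

Every survivor now has its two units. Hence $5\gamma_{\rm i}\le3n-(d-2)s$, and (2) gives the stated bound. It is strictly less than $3n/5$.

**Degree $d\le2$.** For $d=1$ we have $\gamma_{\rm i}=n/2$. For $d=2$ it suffices to consider a cycle $C_\ell$, since both players can treat components separately. Clearly $\gamma_{\rm i}(C_3)=1$, so let $\ell\ge4$.

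After one round the white vertices form a path on $\ell-3$ vertices. We claim that a white path on $p$ vertices costs at most $\lfloor p/2\rfloor+1$ rounds. This is clear for $p\le2$. For $p\ge3$, Dominator indicates its second vertex.

If Staller selects the first or second vertex, the path shortens by at least two. If she selects the third, Dominator postpones the first vertex to the end. This removes the first four vertices, or the whole path if $p=3$, at a cost of at most two rounds. The claim follows by induction.

Thus $\gamma_{\rm i}(C_\ell)\le\lceil\ell/2\rceil$, which is less than $3\ell/5$ unless $\ell=5$. On $C_5$, the first round leaves two white vertices, each with a private blue neighbour. So $\gamma_{\rm i}(C_5)=3$. ∎

### 4.3 Proof of Theorem 4

Fix a maximum matching. Take $w=7/11$ and measure charge in units of $1/11$. Each survivor needs four units. Set aside four extra units for each unmatched vertex. The total charge supplied is

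$$
\frac{7n+4(n-2\nu)}{11}=n-\frac8{11}\nu,
$$

and only matched survivors remain to be paid for.

Call $u$ a *matched leaf* if $\deg_Hu=1$ and its edge in $H$ belongs to the matching. Dominator begins Stage 2 by indicating unsettled white matched leaves for as long as possible. Call this Stage 2a. He completes Stage 2 arbitrarily.

At the end of Stage 2, a *helper* of a survivor is a blue vertex that is private to it or matched to it. No vertex helps two survivors. Every matched survivor has a helper, because it is settled.

Each matched survivor takes up to four units from its richest helper. Call it *poor* if it gets fewer than four. By Lemma 9, a poor survivor has no old helper and lacks at most one unit. We let each poor survivor $u$ request one unit from an old blue vertex.

*Type (A).* It requests from the old neighbour specified in (A).

*Type (B).* We show that this cannot occur. The partner $p$ of $u$ is not old, so it lies in $H$ and $u$ is a matched leaf. While $p$ is white during Stage 2, all blue neighbours of $u$ are old. None is private, as it would remain so and be a helper. Thus $u$ is unsettled while $p$ is white, and $p$ must become dominated in Stage 2a.

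In that round, let $u'$ be the indicated matched leaf and $p'$ its partner. Both are white, since $u'$ is unsettled. Staller selects $u'$, $p'$ or an old vertex.

If she selects an old vertex, $p$ receives at least four units. Otherwise she dominates both $u'$ and $p'$. As $u$ survives, the matching edges $up$ and $u'p'$ are distinct, hence disjoint. The gain is then at least three, and $p$ receives at least five units. In either case the helper $p$ shows that $u$ is not poor.

*Type (C), but not (A).* Let $v$ be as in (C). If $v$ were not a survivor, then by $(*)$ it would be a helper of $u$ with at least four units. So $v$ is a survivor. It has a private blue neighbour, which is old, and $u$ requests from that neighbour.

It remains to check that the requests can be met. Every old blue vertex $y$ has at least one unit left.

If $y$ receives a type (C) request, its only surviving neighbour $v$ has $\deg_Hv=1$ and is not poor. So $y$ receives no other request. Otherwise $y$ receives at most two requests, both of type (A). If it receives two, then both of its surviving neighbours are poor. In that case $y$ is nobody's helper and still has at least five units.

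This proves $\gamma_{\rm i}\le n-8\nu/11$. In a bipartite graph, König's theorem gives $\nu=n-\alpha$, and $n\le2\alpha$. Hence $\gamma_{\rm i}\le(3n+8\alpha)/11\le14\alpha/11$. ∎

## 5. Grids of every dimension

We abstract the pairing argument used for two-dimensional grids in [1]. A *schedule* is an ordered matching $e_1,\dots,e_m$, with a chosen end $u_i\in e_i$ for each $i$, that satisfies the following condition.

> If $x$ is a neighbour of $u_i$ and $xx'\ne e_i$ is an edge of the matching, then $x'$ has a neighbour in $e_i$ or $x'\notin N[\{u_1,\dots,u_{i-1}\}]$.

**Lemma 10.** A graph with a schedule of $m$ edges satisfies $\gamma_{\rm i}\le n-m$.

*Proof.* For $i=1,\dots,m$, Dominator indicates $u_i$ if both ends of $e_i$ are white, and otherwise skips $i$.

Suppose Staller answers $u_i$ with a vertex $x$ whose partner $x'$ was already selected. Then $x'\in N[\{u_1,\dots,u_{i-1}\}]$. Since both ends of $e_i$ were white, $xx'\ne e_i$ and $x'$ has no neighbour in $e_i$. This contradicts the condition.

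After this pass, no matching edge has two selected ends or two white ends. An edge with a selected end has no white end. Hence at most $m+(n-2m)$ vertices are selected or white, and this bounds the length of the game. ∎

**Proof of Theorem 5.** Let $T$ be a rooted tree with a matching that covers all vertices except possibly the root $\rho$. Write its matching edges as $p_iu_i$, where $p_i$ is the parent of $u_i$, in nondecreasing order of depth.

Build an ordered matching of $H\,\square\,T$ as follows. If $\rho$ is unmatched, begin with any schedule of $H$, placed in the layer $H\times\{\rho\}$. Then, for each $i$ in order, list all edges $(h,p_i)(h,u_i)$ with $h\in V(H)$, choosing the end $(h,u_i)$.

We check the condition at a chosen end $(h,u)$ and a matched neighbour $x$ outside its edge.

- If $x=(h',\rho)$, the condition follows from the schedule of $H$.
- If $u=u_i$ and $x=(h',u_i)$, the partner $(h',p_i)$ is adjacent to $(h,p_i)$.
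- Otherwise $x=(h,c)$ for a child $c$ of $u$. Its partner lies two levels below $u$, so it is neither equal nor adjacent to an earlier chosen end.

Thus we have a schedule. If $T$ has a perfect matching, the schedule covers every vertex, for any $H$. Otherwise it misses exactly as many vertices as the schedule of $H$.

By induction on the number of factors, starting from $K_1$, every graph in the theorem has a schedule missing at most one vertex. These graphs are bipartite, so Lemma 10 and the inequality $\alpha\le\gamma_{\rm i}$ from [1] give

$$
\lceil n/2\rceil\le\alpha\le\gamma_{\rm i}\le\lceil n/2\rceil. \qquad ∎
$$

## 6. What remains open

We do not determine the $O(1)$ term in Theorem 1, and we do not claim that the cubic or bipartite constants are optimal. Together with the Heawood graph [2], our results give

$$
\frac47\le\sup_{G\text{ cubic}}\frac{\gamma_{\rm i}(G)}{n(G)}\le\frac{13}{22},
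\qquad
\frac87\le\sup_{G\text{ bipartite}}\frac{\gamma_{\rm i}(G)}{\alpha(G)}\le\frac{14}{11}.
$$

## References

[1] B. Brešar, Cs. Bujtás, V. Iršič, D. F. Rall and Zs. Tuza, *Indicated domination game*, arXiv:2310.14647 (2023).

[2] X. Yu, F. Romaniello, J. Liu and R.-X. Hao, *The Heawood graph and the indicated domination game*, arXiv:2611.38026 (2026).

[3] J. L. Balcázar, J. Castro, D. Guijarro and H.-U. Simon, *The consistency dimension and distribution-dependent learning from queries*, Theoret. Comput. Sci. 288 (2002), 197–215.

[4] Cs. Bujtás, *Domination game on forests*, Discrete Math. 338 (2015), 2220–2228.

[5] U. Feige, *A threshold of ln n for approximating set cover*, J. ACM 45 (1998), 634–652.
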